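# Butterfly matrix approximation below the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give randomized algorithms that approximate an $N\times N$ matrix $A$ by a rank-$k$ butterfly matrix using far fewer than the $\sqrt N$ matrix-vector products needed by earlier methods. From $O(k\log^2(N/k)/\varepsilon^2)$ products and near-linear additional work, the first algorithm returns a butterfly matrix $B$ with
$$\mathbb E\|A-B\|_F^2\le O(\log(N/k))\cdot\mathrm{OPT}^2+\varepsilon^2N\|A\|_2^2,$$
where OPT is the error of the best butterfly approximation. For well-conditioned $A$, the last term is $O(\varepsilon^2)\|A\|_F^2$. We show that the number of products is optimal up to logarithmic factors. With $O(\sqrt{Nk})$ products, which is optimal, the additive term disappears. This improves the best approximation factor achievable in near-linear memory from $O(N^{1/4})$ to $O(\sqrt{\log N})$. A second algorithm applies under an incoherence condition that standard oscillatory kernels satisfy. For these kernels it reaches any inverse-polynomial accuracy with $N^{o(1)}$ products and $N^{1+o(1)}$ operations.

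## 1 Introduction

Many operators can be applied to a vector quickly although their entries are unavailable. To compress such an operator $A$, one fixes a family $\mathcal S$ of data-sparse matrices and seeks $B\in\mathcal S$ whose error $\|A-B\|_F$ is comparable to
$$\mathrm{OPT}=\min_{S\in\mathcal S}\|A-S\|_F .$$
The algorithm sees $A$ only through products $x\mapsto Ax$ and $x\mapsto A^Tx$, which we call *matvecs*. For low-rank matrices [11], hierarchical off-diagonal low-rank (HODLR) matrices [6] and hierarchically semi-separable (HSS) matrices [1], a number of matvecs polylogarithmic in the dimension suffices. Butterfly matrices have been the exception.

### 1.1 Butterfly matrices

A butterfly matrix has low-rank blocks of every aspect ratio at a fixed area (Definition 2.1). The format generalizes the fast Fourier transform. It is used for high-frequency scattering [10, 17], Fourier integral operators [3] and neural network compression [8]. Matvec access arises when such operators are composed or inverted [10, 15, 16].

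At fixed rank, an $N\times N$ butterfly has $O(N\log N)$ parameters, and one matvec reveals $N$ numbers. Nevertheless, all black-box algorithms with guarantees that we know of use at least about $\sqrt N$ matvecs, and hence $N^{3/2}$ operations. Compressing an operator therefore costs far more than applying it. We ask when this barrier can be broken.

### 1.2 Contributions

In this summary the leaf size is $\Theta(k)$, so there are $L=\Theta(\log(N/k))$ levels.

1. **Polylogarithmically many matvecs (Theorem 4.1).** For every $A$, we obtain expected squared error $O(L)\mathrm{OPT}^2+\varepsilon^2N\|A\|_2^2$ from $O(kL^2/\varepsilon^2)$ matvecs and $O(Nk^2L^3/\varepsilon^2)$ operations. The queries are nonadaptive and do not involve $A^T$. If $A$ is orthogonal and the leaf size is $k$, then $O(kL^2)$ matvecs give the bound with no additive term.

2. **Relative error in near-linear memory (Theorem 4.1).** For every $A$, we obtain expected squared error $O(L)\mathrm{OPT}^2$ from $O(\sqrt{Nk})$ matvecs and $O(NkL)$ memory.

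3. **High accuracy (Theorem 5.1).** Suppose the blocks of $A$ are close to low-rank blocks whose ranges have coherence at most $\beta$. Then $k\,2^{O(\sqrt{L\log 2\beta})}\operatorname{polylog}(1/\delta)$ matvecs reduce the additive error to $\delta\|A\|_F$. Oscillatory kernels with a nondegenerate analytic phase have polylogarithmic $\beta$.

4. **Lower bounds (Theorem 6.1).** Additive error $\varepsilon^2N\|A\|_2^2$ requires $\Omega(\min\{k/\varepsilon^2,\sqrt{Nk}\})$ matvecs, even for exact butterflies and adaptive algorithms. So item 2 is optimal, item 1 is optimal up to logarithms, and item 3 needs some hypothesis.

Our starting point is the analysis of HSS approximation by Amsel et al. [1]. They build nested bases greedily, one level at a time. Each basis comes from a fresh *one-sided* sketch of an already compressed block. The losses at different levels are orthogonal, and each is charged to the same optimum.

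In [1], one product serves a whole level, because each block row has a single unwanted block, which can be nullified [14]. In a butterfly, up to about $\sqrt N$ blocks share the same rows. Earlier algorithms query them separately, and this is the source of the barrier.

We sketch many of these blocks together. Their interference is large before compression. But the lower levels have already confined each block to a $2k$-dimensional subspace, and within that subspace the *total* interference is at most $2k\|A\|_2^2$, however many blocks there are. A random coloring dilutes it further. One-sidedness is essential here, since the right singular vectors of a block are never needed.

We report no experiments and have not optimized constants. Running times count arithmetic operations, with an SVD of a $d\times d$ matrix charged $O(d^3)$.

### 1.3 Past work

We state earlier bounds for fixed $k$. Li et al. [15] construct butterfly factorizations from $O(\sqrt N)$ matvecs using $O(N^{3/2})$ memory. Guo et al. [10] and Liu et al. [16] reduce the memory to $O(N\log N)$. Le et al. [13] obtain error $O(\sqrt{\log N})\,\mathrm{OPT}$ when all entries can be read. The general method of [2] gives a constant factor from $\widetilde O(\sqrt N)$ matvecs, but not in polynomial time.

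The closest work is by Persson et al. [19], who also build on [1]. They show that the method of [16] achieves the factor $O(N^{1/4})$ with $\widetilde O(\sqrt N)$ matvecs and $\widetilde O(N)$ memory. They also obtain the factor $O(\sqrt{\log N})$ with $O(N^{3/2})$ memory. When no two blocks are sketched together, our algorithm is essentially that of [16] with a fresh sketch at every stage.

For a kernel known to consist of one low-rank amplitude and one low-rank phase, Yang [20] recovers these two functions from a few rows and columns. Our algorithms assume no such form.

Several of our tools are borrowed. Randomly colored Gaussian sketches are a version of CountSketch [5] and of the perforated sketches used for HODLR matrices in [6]. One-sided subspace approximation rests on projection-cost-preserving sketches [7]. Subtracting the current estimate to cancel collisions is standard in sparse recovery [12]. Our incoherence condition is modeled on the one in matrix completion [4].

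## 2 Background and notation

For index sets $\tau,\nu$, we write $A(\tau,\nu)$ for the corresponding submatrix. We write $\operatorname{tail}_k(M)$ for the Frobenius distance from $M$ to the matrices of rank at most $k$, and $M^\dagger$ for the pseudoinverse. A *Gaussian* matrix has independent standard normal entries. Matrices are real. A complex matrix can be treated by replacing each entry with a real $2\times2$ block, which doubles the leaf size and the rank.

### 2.1 Notation for submatrices

Let $N=2^Lc$, where $L\ge1$ and the leaf size $c$ satisfies $1\le c\le2k$. The *nodes of depth $j$* are the $2^j$ consecutive intervals of length $N/2^j$ that partition $\{1,\dots,N\}$. They form a binary tree.

For $0\le\ell\le L$, let $\mathcal P_\ell$ be the set of pairs $(\tau,\nu)$ in which $\tau$ has depth $L-\ell$ and $\nu$ has depth $\ell$. These $2^L$ pairs partition the entries of a matrix.

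**Definition 2.1.** A matrix $B$ belongs to $\mathrm{BF}(L,c,k)$ if $\operatorname{rank}B(\tau,\nu)\le k$ for all $\ell$ and all $(\tau,\nu)\in\mathcal P_\ell$.

The class studied in [19] has $c=2k$. The Fourier transform in its natural ordering calls for $c<k$. From now on OPT refers to $\mathrm{BF}(L,c,k)$. We also use
$$\omega(A)^2=\max_\ell\sum_{(\tau,\nu)\in\mathcal P_\ell}\operatorname{tail}_k(A(\tau,\nu))^2,\qquad \Delta(A)=\max\{0,\ 2^Lk\|A\|_2^2-\|A\|_F^2\}.$$
Each sum is the squared distance from $A$ to a set containing $\mathrm{BF}(L,c,k)$. Hence $\omega(A)\le\mathrm{OPT}$, and $\omega$ is 1-Lipschitz in the Frobenius norm. Both $\omega$ and $\Delta$ are invariant under transposition.

### 2.2 Nested bases

**Definition 2.2.** A family of *nested bases* assigns to each pair $(\tau,\nu)\in\mathcal P_\ell$ a matrix $U_{\tau\nu}=W_{\tau\nu}T_{\tau\nu}$. Here $T_{\tau\nu}$ has orthonormal columns, and
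$$W_{\tau\nu}=I_c\quad(\ell=0),\qquad W_{\tau\nu}=\operatorname{blockdiag}(U_{\tau_1\nu'},U_{\tau_2\nu'})\quad(\ell\ge1),$$
where $\tau_1,\tau_2$ are the children of $\tau$ and $\nu'$ is the parent of $\nu$.

Only the small matrices $T_{\tau\nu}$ are stored. Given $A$, define the *compressed blocks* and the *error at level $\ell$* by
$$C_{\tau\nu}=W_{\tau\nu}^TA(\tau,\nu),\qquad \mathrm{err}_\ell=\sum_{\mathcal P_\ell}\|(I-U_{\tau\nu}U_{\tau\nu}^T)A(\tau,\nu)\|_F^2,$$
with $\mathrm{err}_{-1}=0$. We drop the subscripts $\tau\nu$ when the pair is clear.

A matrix $\bar B$ is in *one-sided form* if $\bar B(:,\nu)=\bar U_{\tau\nu}\bar X_{\tau\nu}$ for all $(\tau,\nu)\in\mathcal P_L$, where $\bar U$ is a family of nested bases.

**Lemma 2.3.** Suppose all bases have at most $K$ columns, where $K\ge k$.

(a) Given $y$, all vectors $W^Ty(\tau)$ and $U^Ty(\tau)$ can be computed in $O(2^LK^2)$ operations per level.

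(b) Given $x$ and a matrix $\bar B$ in one-sided form, we can compute vectors $z_{\tau\nu}$ with $\bar B(\tau,\nu)x(\nu)=\bar U_{\tau\nu}z_{\tau\nu}$ at the same cost. Level 0 gives $\bar Bx$.

(c) All matrices $W^T\bar U$ and $U^T\bar U$ can be computed in $O(2^LK^3)$ operations per level.

*Proof.* For (a), $W^Ty(\tau)$ stacks two vectors from the previous level, and $U^Ty(\tau)=T^TW^Ty(\tau)$.

For (b), start from $z=\bar Xx(\nu)$ at level $L$. If $\nu'$ has children $\nu_1,\nu_2$, then $z_{\tau_1\nu'}$ and $z_{\tau_2\nu'}$ are the two parts of $\bar T_{\tau\nu_1}z_{\tau\nu_1}+\bar T_{\tau\nu_2}z_{\tau\nu_2}$.

For (c), $W^T\bar W$ is block diagonal, with blocks $U^T\bar U$ from the previous level. Multiply it by $\bar T$ on the right, and then by $T^T$ on the left. ∎

## 3 Near-optimal greedy butterfly approximation

We first analyze a generic procedure, allowing the loss at each level to depend weakly on the error already made.

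**Algorithm 1 (greedy meta-algorithm).** The input is $A$ and a level $h\in\{0,\dots,L\}$.

1. For $\ell=0,\dots,h$ and each pair in $\mathcal P_\ell$, choose $T$ with at most $k$ columns so that $\|(I-TT^T)C\|_F$ is small.
2. Do the same for $A^T$, for $\ell=0,\dots,L-h$. For $(\tau,\nu)\in\mathcal P_h$, let $V_{\tau\nu}$ be the resulting basis for $A^T(\nu,\tau)$. If $h=L$, skip this sweep and set $V_{\tau\nu}=I_c$.
3. For each pair in $\mathcal P_h$, choose $X\approx U^TA(\tau,\nu)V$ and set $B(\tau,\nu)=UXV^T$.

Write $\mathrm{err}'=\sum_{\mathcal P_h}\|A(\tau,\nu)(I-VV^T)\|_F^2$ for the final error of step 2.

**Theorem 3.1.** Let $\Gamma\ge1$ and $0\le\gamma\le1/(L+1)$. Suppose that each level of each sweep satisfies, conditionally on the earlier levels,
$$\mathbb E\sum_{\mathcal P_\ell}\|(I-TT^T)C\|_F^2\le\Gamma\sum_{\mathcal P_\ell}\operatorname{tail}_k(C)^2+\gamma\,(\Delta(A)+\mathrm{err}_{\ell-1}).\tag{3.1}$$
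Suppose also that, conditionally on both sweeps,
$$\mathbb E\sum_{\mathcal P_h}\|X-U^TA(\tau,\nu)V\|_F^2\le\mathrm{err}'+\gamma\,(\Delta(A)+\mathrm{err}_h).\tag{3.2}$$
Then $B\in\mathrm{BF}(L,c,k)$ and
$$\mathbb E\|A-B\|_F^2\le7(L+2)\big(\Gamma\,\omega(A)^2+\gamma\,\Delta(A)\big).$$

With exact SVDs we have $\Gamma=1$ and $\gamma=0$, which recovers the $O(L)$ factor of [13, 19]. The proof follows the pattern of [1, Section 3].

### 3.1 Bounding the loss at each level

**Lemma 3.2.** For any nested bases and any $\ell$,
$$\mathrm{err}_\ell=\mathrm{err}_{\ell-1}+\sum_{\mathcal P_\ell}\|(I-TT^T)C\|_F^2,\qquad \sum_{\mathcal P_\ell}\operatorname{tail}_k(C)^2\le\omega(A)^2 .$$

*Proof.* We have the orthogonal decomposition
$$(I-UU^T)A(\tau,\nu)=(I-WW^T)A(\tau,\nu)+W(I-TT^T)C .$$
Since $W$ is block diagonal and is shared by sibling column nodes,
$$\sum_{\mathcal P_\ell}\|(I-WW^T)A(\tau,\nu)\|_F^2=\mathrm{err}_{\ell-1}.\tag{3.3}$$
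This proves the identity. The inequality holds because multiplication by $W^T$ increases neither ranks nor Frobenius norms. ∎

### 3.2 Analysis of Algorithm 1

*Proof of Theorem 3.1.* Let $(\tau,\nu)\in\mathcal P_\ell$ with $\ell\le h$. Each column of $B(\tau,\nu)$ is the restriction to $\tau$ of a vector in the range of $U_{\bar\tau\bar\nu}$, for some $(\bar\tau,\bar\nu)\in\mathcal P_h$ with $\bar\tau\supseteq\tau$ and $\bar\nu\subseteq\nu$. Applying Definition 2.2 $h-\ell$ times shows that this restriction lies in the range of $U_{\tau\nu}$. So the block has rank at most $k$. For $\ell>h$, argue in the same way with $B^T$.

Put $a=\Gamma\omega(A)^2+\gamma\Delta(A)$. Lemma 3.2 and (3.1) give
$$\mathbb E\,\mathrm{err}_\ell\le(1+\gamma)\,\mathbb E\,\mathrm{err}_{\ell-1}+a .$$
Since $(1+\gamma)^L\le3$, we obtain $\mathbb E\,\mathrm{err}_h\le3(h+1)a$. Likewise $\mathbb E\,\mathrm{err}'\le3(L-h+1)a$.

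For a block $A_0=A(\tau,\nu)$ at level $h$,
$$A_0-UXV^T=(I-UU^T)A_0+UU^TA_0(I-VV^T)+U(U^TA_0V-X)V^T,$$
and the three terms are orthogonal. Summing over blocks and using (3.2),
$$\mathbb E\|A-B\|_F^2\le2\,\mathbb E\,\mathrm{err}_h+2\,\mathbb E\,\mathrm{err}'+\gamma\Delta(A)\le7(L+2)a.\qquad∎$$

## 4 A matrix-vector query algorithm

We now implement Algorithm 1 with few matvecs. The implementation is Algorithm 2 in Section 4.4. It has a parameter $q$ that controls the number of colors.

**Theorem 4.1.** Let $q\ge65(L+1)$ be an integer, or let $q=\infty$. For every $A$ and $h$, Algorithm 2 returns $B\in\mathrm{BF}(L,c,k)$ with
$$\mathbb E\|A-B\|_F^2\le455(L+2)\Big(\omega(A)^2+\frac{\Delta(A)}q\Big).$$
It uses $O(k\min\{qL,\ 2^h+2^{L-h}\})$ nonadaptive matvecs, none of them with $A^T$ if $h=L$. It needs $O(2^Lk^2L)$ operations per matvec and $O(2^Lk^2L)$ memory. In particular:

(i) For $0<\varepsilon\le1$, $O(k^2L^2/(c\varepsilon^2))$ matvecs give expected squared error $O(L)\mathrm{OPT}^2+\varepsilon^2N\|A\|_2^2$.

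(ii) $O(k2^{L/2})$ matvecs give expected squared error $O(L)\mathrm{OPT}^2$.

(iii) If $A$ is orthogonal and $c\ge k$, then $O(kL^2)$ matvecs give expected squared error $O(L)\mathrm{OPT}^2$.

### 4.1 Colored sketches

A *colored sketch* at level $\ell$ colors the nodes of depth $\ell$ as follows.

- If $2^{\ell-1}\le q$, every node gets its own color.
- Otherwise, every node of depth $\ell-1$ gets an independent uniform label in $\{1,\dots,q\}$. The color of $\nu$ is the label of its parent, together with one bit saying whether $\nu$ is a left or a right child.

There are at most $\min\{2^\ell,2q\}$ colors. For each color we draw an $N\times s$ test matrix that is Gaussian on the rows of that color and zero elsewhere. We write $\Omega^\nu$ for the test matrix of the color of $\nu$, and $S(\nu)$ for its set of nonzero rows.

The product $A\Omega^\nu$ mixes the block $A(\tau,\nu)$ with the other blocks of its color. To measure the mixing, define the *crosstalk* of a matrix $Z$ by
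$$\xi_\ell(Z)=\sum_{(\tau,\nu)\in\mathcal P_\ell}\ \sum_{\mu\ne\nu}\|U_{\tau\nu}^TZ(\tau,\mu)\|_F^2,$$
where $\mu$ ranges over the nodes of depth $\ell$.

**Lemma 4.2.** Fix $Z$ and nested bases up to level $\ell$. Colorings at levels $\ell+1$ and $\ell$ satisfy, respectively,
$$\mathbb E\sum_{\mathcal P_{\ell+1}}\|W^TZ(\tau,S(\nu)\setminus\nu)\|_F^2\le\frac{\xi_\ell(Z)}q,\qquad \mathbb E\sum_{\mathcal P_\ell}\|U^TZ(\tau,S(\nu)\setminus\nu)\|_F^2\le\frac{\xi_\ell(Z)}q .$$
Moreover, if the bases have at most $k$ columns, then $\xi_\ell(A)\le\Delta(A)+\mathrm{err}_\ell$.

*Proof.* Two distinct nodes share a color with probability at most $1/q$. This gives the second bound.

For the first, note that siblings never share a color. Fix $\tau$ and two distinct nodes $\nu',\mu'$ of depth $\ell$. The children of $\nu'$ have the same $W$, and each can collide only with the corresponding child of $\mu'$. The expected contribution of these collisions is at most
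$$\frac1q\|W^TZ(\tau,\mu')\|_F^2=\frac1q\sum_{i=1,2}\|U_{\tau_i\nu'}^TZ(\tau_i,\mu')\|_F^2 .$$
Now sum over $\tau,\nu',\mu'$.

Finally, each of the $2^L$ bases satisfies $\|U^TA(\tau,:)\|_F^2\le k\|A\|_2^2$. Therefore
$$\xi_\ell(A)=\sum_{\mathcal P_\ell}\|U^TA(\tau,:)\|_F^2-\sum_{\mathcal P_\ell}\|U^TA(\tau,\nu)\|_F^2\le2^Lk\|A\|_2^2-\big(\|A\|_F^2-\mathrm{err}_\ell\big).\qquad∎$$

### 4.2 Bases from one-sided sketches

We use the following bound of Amsel et al.

**Theorem 4.3** ([1, Section 4.2]). Let $\Omega$ be Gaussian with $s\ge k+2$ columns, and let $T$ contain the top $k$ left singular vectors of $M\Omega$. Then
$$\mathbb E\|(I-TT^T)M\|_F^2\le\Big(1+\frac{2es}{\sqrt{(s-k)^2-1}}\Big)^2\operatorname{tail}_k(M)^2 .$$

For $s=5k$, the factor is at most $(1+10e/\sqrt{15})^2<65$.

**Lemma 4.4.** Fix the bases below level $\ell$, and draw a colored sketch at level $\ell$ with $s=5k$. For each pair, let $T$ contain the top $k$ left singular vectors of
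$$Y=W^T(A\Omega^\nu)(\tau,:),$$
or let $T=I$ if $Y$ has at most $k$ rows. Then (3.1) holds with $\Gamma=65$ and $\gamma=65/q$.

*Proof.* Condition on the coloring. Then $Y$ is a Gaussian sketch of $M=W^TA(\tau,S(\nu))$. Up to the order of columns, $M=[C,\ F]$ with $F=W^TA(\tau,S(\nu)\setminus\nu)$.

Approximating $C$ optimally and $F$ by zero gives $\operatorname{tail}_k(M)^2\le\operatorname{tail}_k(C)^2+\|F\|_F^2$. By Theorem 4.3,
$$\mathbb E\|(I-TT^T)C\|_F^2\le\mathbb E\|(I-TT^T)M\|_F^2\le65\big(\operatorname{tail}_k(C)^2+\|F\|_F^2\big).$$
Sum over pairs, average over the coloring, and apply Lemma 4.2. At level 0 the matrix $F$ is empty. ∎

### 4.3 Approximating the middle blocks

**Lemma 4.5.** Fix both sweeps, and draw a colored sketch at level $h$ with $s=5k$. For each pair, put
$$G=V^T\Omega^\nu(\nu,:),\qquad X=U^T(A\Omega^\nu)(\tau,:)\,G^\dagger .$$
Then (3.2) holds with $\gamma=1/q$.

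*Proof.* Condition on the coloring. Let $\Omega$ be the Gaussian part of $\Omega^\nu$, and set
$$R=\big[A(\tau,\nu)(I-VV^T),\ \ A(\tau,S(\nu)\setminus\nu)\big].$$
Then $(A\Omega^\nu)(\tau,:)=A(\tau,\nu)VG+R\Omega$. The rows of $R$ are orthogonal to the columns of $V$ padded with zeros, so $R\Omega$ is independent of $G$.

The matrix $G$ is Gaussian with $v\le2k$ rows. Thus $GG^\dagger=I$ almost surely, and $\mathbb E\|G^\dagger\|_F^2=v/(s-v-1)\le1$ by the formula for the mean of an inverse Wishart matrix. Hence
$$\mathbb E\|X-U^TA(\tau,\nu)V\|_F^2=\mathbb E\|U^TR\,\Omega\,G^\dagger\|_F^2\le\|U^TR\|_F^2 .$$
Summed over pairs, the first part of $R$ contributes at most $\mathrm{err}'$. By Lemma 4.2, the second part contributes at most $(\Delta(A)+\mathrm{err}_h)/q$ in expectation. ∎

### 4.4 The algorithm

**Algorithm 2 (butterfly approximation from matvecs).** Run Algorithm 1. Carry out each level of each sweep as in Lemma 4.4, and step 3 as in Lemma 4.5. Draw an independent colored sketch every time, and process it one color at a time.

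*Proof of Theorem 4.1.* Lemmas 4.4 and 4.5 verify the hypotheses of Theorem 3.1 with $\Gamma=65$ and $\gamma=65/q\le1/(L+1)$. This gives the error bound.

There are at most $L+3$ sketches, and one at level $\ell$ costs at most $5k\min\{2^\ell,2q\}$ matvecs. The test matrices do not depend on $A$. By Lemma 2.3(a), each test vector and its image are processed in $O(2^Lk^2L)$ operations. This dominates the SVDs and pseudoinverses, which cost $O(k^3)$ per pair. Besides the output, we keep only the coloring and the $O(2^Lk^2)$ numbers belonging to the current color and level.

For (i), take $h=L$ and $q=\lceil455(L+2)k/(c\varepsilon^2)\rceil$, and use $\Delta(A)\le(k/c)N\|A\|_2^2$. For (ii), take $h=\lfloor L/2\rfloor$ and $q=\infty$. For (iii), note that $\Delta(A)=0$, and take $h=L$ and $q=65(L+1)$. ∎

## 5 High accuracy for incoherent matrices

The factor $\varepsilon^{-2}$ is unavoidable in general (Section 6). The hard instances have many blocks that share both their rows and their range. We now show that high accuracy is cheap when this does not happen.

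**Definition 5.1.** For $\beta\ge1$, let
$$\omega_\beta(A)^2=\max_\ell\ \min\sum_{\mathcal P_\ell}\|(I-P_{\tau\nu})A(\tau,\nu)\|_F^2 .$$
The minimum is over orthogonal projectors $P_{\tau\nu}$ of rank at most $k$ such that $\sum_\nu P_{\tau\nu}\preceq\beta I$ for every $\tau$.

The projectors need not be nested. Clearly $\omega(A)\le\omega_\beta(A)$. If the ranges of the blocks of a butterfly $B^*$ obey the constraint, then $\omega_\beta(A)\le\|A-B^*\|_F$.

**Theorem 5.1.** Given $\beta\ge1$ and $0<\delta\le1/2$, put $t=\lceil\sqrt{L\log_2(36\beta)}\,\rceil$. There is an algorithm that, with probability at least $9/10$, returns $B\in\mathrm{BF}(L,c,k)$ with
$$\|A-B\|_F\le2^{O(\sqrt L)}\,\omega_\beta(A)+\delta\|A\|_F .$$
It uses $k\,2^{O(t)}\operatorname{polylog}(1/\delta)$ nonadaptive matvecs, all with $A$, and $N\,2^{O(t)}\operatorname{poly}(k,\log(1/\delta))$ operations.

**Oscillatory kernels.** Appendix A shows that for kernels with a nondegenerate analytic phase, $\omega_\beta(A)$ decays exponentially in $k$ with $\beta=O(k^2\log N)$. Taking $k=O(\log N)$, we reach error $N^{-C}$ for any fixed $C$ with $\exp(O(\sqrt{\log N\log\log N}))$ matvecs and $N^{1+o(1)}$ operations. The algorithm is given $k$, $\beta$ and $\delta$, and nothing else about the kernel.

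The idea is to subtract a previous approximation $\bar B$, so that only the residual $A-\bar B$ causes crosstalk. This helps provided the *computed* bases are incoherent. We enforce incoherence with small semidefinite programs. Each enforcement loses a factor $O(\beta)$, so we truncate only once every $t$ levels.

### 5.1 Choosing incoherent bases

Consider matrices $Y_\nu$ with a common number of rows, indexed by a finite set. Consider the program
$$\text{minimize }\sum_\nu\operatorname{tr}\big((I-H_\nu)Y_\nu Y_\nu^T\big)\quad\text{subject to}\quad0\preceq H_\nu\preceq I,\quad\operatorname{tr}H_\nu\le k,\quad\sum_\nu H_\nu\preceq2\beta I.\tag{5.1}$$
A small multiple of the identity is strictly feasible. An interior-point method [18] finds a feasible point within $\eta\sum_\nu\|Y_\nu\|_F^2$ of the optimum, in time polynomial in the dimensions and in $\log(1/\eta)$.

Let $T_\nu$ contain the eigenvectors of the computed $H_\nu$ with eigenvalue at least $1/2$. Then $T_\nu$ has at most $2k$ columns, and
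$$\sum_\nu T_\nu T_\nu^T\preceq4\beta I,\qquad I-T_\nu T_\nu^T\preceq2(I-H_\nu).\tag{5.2}$$

**Lemma 5.2.** Let $W$ have orthonormal columns, let $C_\nu=W^TA_\nu$, and let $M_\nu=[C_\nu,\ F_\nu]$. Suppose that $\eta\le1$ and that, for some $s>0$,
$$\tfrac12M_\nu M_\nu^T\preceq\tfrac1sY_\nu Y_\nu^T\preceq2M_\nu M_\nu^T\quad\text{for all }\nu.\tag{5.3}$$
Let $P_\nu$ be orthogonal projectors of rank at most $k$ with $\sum_\nu P_\nu\preceq\beta I$. Then
$$\sum_\nu\|(I-T_\nu T_\nu^T)C_\nu\|_F^2\le8\sum_\nu\Big(\|(I-P_\nu)A_\nu\|_F^2+\|(I-WW^T)A_\nu\|_F^2+2\|F_\nu\|_F^2+\eta\|A_\nu\|_F^2\Big).$$

*Proof.* Put $G_\nu=W^TP_\nu W$ and $H_\nu^*=I-(I-G_\nu)^2$. Then $0\preceq H_\nu^*\preceq I$, $\operatorname{rank}H_\nu^*\le k$ and $H_\nu^*\preceq2G_\nu$. So $(H_\nu^*)$ is feasible for (5.1).

By (5.2), (5.3) and near-optimality,
$$\sum_\nu\|(I-T_\nu T_\nu^T)C_\nu\|_F^2\le\frac4s\sum_\nu\operatorname{tr}\big((I-H_\nu)Y_\nu Y_\nu^T\big)\le8\sum_\nu\Big(\|(I-G_\nu)M_\nu\|_F^2+\eta\|M_\nu\|_F^2\Big).$$
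The columns $F_\nu$ contribute at most $2\|F_\nu\|_F^2$ to the bracket, and $\|C_\nu\|_F\le\|A_\nu\|_F$. Finally,
$$(I-G_\nu)C_\nu=W^T\big[(I-P_\nu)A_\nu+P_\nu(I-WW^T)A_\nu\big],$$
and the two terms in square brackets are orthogonal. ∎

### 5.2 One round of refinement

Call the positive multiples of $t$ in $\{1,\dots,L\}$ *checkpoints*. There are $D=\lfloor L/t\rfloor$ of them. Put $K=2^{t+1}k$.

**Algorithm 3 (refinement).** The input is matvec access to $A$ and a matrix $\bar B$ in one-sided form. Let $Z=A-\bar B$.

1. For $\ell=0,\dots,L$, set every $T=I$ unless $\ell$ is a checkpoint. At a checkpoint, draw a fresh colored sketch with $s$ columns, and for each pair form
$$Y_{\tau\nu}=W^T\big[(Z\Omega^\nu)(\tau,:)+\bar B(\tau,\nu)\Omega^\nu(\nu,:)\big].$$
Group together the pairs that have the same $\tau$ and whose column nodes have the same ancestor of depth $\ell-t$. Choose the matrices $T$ for each group by (5.1).
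2. Draw a fresh colored sketch at level $L$. For each pair in $\mathcal P_L$, form $Y_{\tau\nu}$ in the same way with $U$ in place of $W$. Set $X=Y_{\tau\nu}\,\Omega^\nu(\nu,:)^\dagger$ and $B^+(:,\nu)=UX$.

Nothing is truncated between checkpoints, so all pairs in a group have the same $W$. It is the block diagonal matrix of the bases at level $\ell-t$ for their common ancestor. The bases at level 0 and at checkpoints have at most $2k$ columns, so all bases have at most $K$ columns.

**Lemma 5.3.** Every run of Algorithm 3 satisfies $\xi_\ell(Z)\le b\|Z\|_F^2$ for all $\ell$, where $b=2^t(4\beta)^D$.

*Proof.* Let $b_\ell=\max_\tau\|\sum_\nu U_{\tau\nu}U_{\tau\nu}^T\|_2$. Then
$$\xi_\ell(Z)\le\sum_{\mathcal P_\ell}\|U^TZ(\tau,:)\|_F^2\le b_\ell\|Z\|_F^2 .$$
We have $b_0=1$. Also $b_\ell\le2b_{\ell-1}$, because $UU^T\preceq WW^T$ and each column node has two children.

At a checkpoint, (5.2) bounds the sum of $UU^T$ over a group by $4\beta WW^T$. Summing over the groups of a fixed $\tau$ gives $b_\ell\le4\beta\,b_{\ell-t}$. Hence $b_\ell\le b$ for all $\ell$. ∎

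### 5.3 Analysis of the iteration

*Proof of Theorem 5.1.* Let $\delta_0=\delta/(C_0\sqrt L)$, with $C_0$ a large absolute constant. Set
$$m=\lceil\log_2(2/\delta_0^2)\rceil,\qquad\eta=\frac{\delta_0^2}{4\cdot9^D},\qquad p=\frac1{40m(D+1)},\qquad q=\Big\lceil\frac{4\cdot9^Db}p\Big\rceil .$$
Let $s$ be a sufficiently large constant multiple of $K+L+\log m$. Starting from $B_0=0$, apply Algorithm 3 $m$ times to obtain $B_1,\dots,B_m$.

*Good events.* Condition on the past and on the current coloring. At a checkpoint, $Y_{\tau\nu}$ is a Gaussian sketch of
$$M=[C,\ F],\qquad F=W^TZ(\tau,S(\nu)\setminus\nu).$$
The row space of $M$ has dimension at most $K$. The singular values of a Gaussian matrix with at most $K$ rows and $s$ columns lie within $\sqrt K+u$ of $\sqrt s$, except with probability $2e^{-u^2/2}$ [9]. So, with probability at least $39/40$, (5.3) holds for all of the at most $mD2^L$ sketched blocks.

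Put $\theta=b/(pq)$. By Lemmas 4.2 and 5.3 and Markov's inequality, at each checkpoint
$$\sum_{\mathcal P_\ell}\|F\|_F^2\le\theta\|Z\|_F^2$$
except with probability $p$.

In step 2, $X-U^TA(:,\nu)$ is the product of $U^TZ(:,S(\nu)\setminus\nu)$, a Gaussian matrix, and the pseudoinverse of an independent $c\times s$ Gaussian matrix. The computation in Lemma 4.5 and Markov's inequality give
$$\sum_{\mathcal P_L}\|X-U^TA(:,\nu)\|_F^2\le\theta\|Z\|_F^2$$
except with probability $p$. Altogether, all these events hold with probability at least $19/20$. Assume that they do.

*Contraction.* Fix a round, and put
$$a=\omega_\beta(A)^2+2\theta\|Z\|_F^2+\eta\|A\|_F^2 .$$
By Lemma 3.2, the error changes only at checkpoints, and $\mathrm{err}_0=0$. At a checkpoint, apply Lemma 5.2 to each group with the projectors from Definition 5.1. Summing over groups and using (3.3),
$$\mathrm{err}_\ell\le9\,\mathrm{err}_{\ell-t}+8a .$$
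Thus $\mathrm{err}_L\le(9^D-1)a$. Step 2 adds at most $\theta\|Z\|_F^2\le a$. Since $2\theta\cdot9^D\le1/2$,
$$\|A-B^+\|_F^2\le9^D\big(\omega_\beta(A)^2+\eta\|A\|_F^2\big)+\tfrac12\|A-\bar B\|_F^2 .$$
After $m$ rounds,
$$\|A-B_m\|_F^2\le2\cdot9^D\omega_\beta(A)^2+\delta_0^2\|A\|_F^2 .$$

*Reduction to rank $k$.* Run Algorithm 2 on $B_m$ with $h=L$ and with the color parameter set to $\infty$. Call the result $B$. This needs no further queries. It only uses the matrices $W^TB_m(\tau,\nu)\Omega(\nu,:)$ and $U^TB_m(\tau,\nu)\Omega(\nu,:)$, for one Gaussian $\Omega$ per stage, and Lemma 2.3(b) and (c) compute them all together.

By Theorem 4.1 and Markov's inequality, with probability at least $19/20$,
$$\|B_m-B\|_F\le O(\sqrt L)\,\omega(B_m)\le O(\sqrt L)\big(\omega_\beta(A)+\|A-B_m\|_F\big).$$
Since $D\le\sqrt L$, the error bound follows once $C_0$ is large enough.

*Cost.* The choice of $t$ gives $(36\beta)^D\le2^t$, so $q=O(4^t/p)$. The number of matvecs is at most $2qs\,m(D+1)$. This has the stated size, because powers of $L$ are $2^{O(t)}$. The test matrices do not depend on $A$.

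By Lemma 2.3, forming the matrices $Y_{\tau\nu}$ costs $2^L\operatorname{poly}(K,L)$ operations per matvec. Each checkpoint requires at most $2^L$ programs (5.1), each of size polynomial in $K$. ∎

## 6 Lower bounds

Let $r=\min\{c,k\}$, so that $r\ge c/2$. In this section, algorithms may be randomized and adaptive, may query both $A$ and $A^T$, and may output any matrix.

**Theorem 6.1.** Let $w,J\ge1$ be integers with $2wJ\le L$ and $J\le1+2^{w-2}$. There is a random matrix $A\in\mathrm{BF}(L,c,k)$ with the following properties.

- $\|A\|_2=1$, and $\omega_\beta(A)=0$ for $\beta=2^w$.
- $\|A\|_F$ is deterministic, and $\|A\|_F^2\ge JN2^{-w-2}$.
- Every algorithm using at most $r2^{w-1}$ matvecs has $\mathbb E\|A-B\|_F^2\ge\frac12\|A\|_F^2$.

**Corollary 6.2.** Let $L\ge2$ and $0\le\varepsilon\le1/8$. Suppose an algorithm achieves $\mathbb E\|A-B\|_F^2\le\varepsilon^2N\|A\|_2^2$ for every $A\in\mathrm{BF}(L,c,k)$. Then it uses $\Omega(r\min\{\varepsilon^{-2},2^{L/2}\})$ matvecs. If $\varepsilon>0$ and
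$$J=\Big\lfloor\frac L{2\log_2(L/\varepsilon^2)}\Big\rfloor\ge1,$$
then it uses more than $rJ/(32\varepsilon^2)$ matvecs.

*Proof.* Theorem 6.1 rules out $r2^{w-1}$ matvecs whenever its hypotheses hold and $8\varepsilon^22^w<J$. For the first bound, take $J=1$ and the largest permitted $w$.

For the second, take the largest $w$ with $8\varepsilon^22^w<J$. Then $2^w\ge J/(16\varepsilon^2)\ge4J$ and $w\le\log_2(L/\varepsilon^2)$, so the hypotheses hold. ∎

The case $\varepsilon=0$ covers every purely multiplicative guarantee. It rests on the fact that a butterfly can contain a dense submatrix of side about $\sqrt N$, which may well be folklore. The trade-off requires packing many smaller dense submatrices into one butterfly.

*Proof of Theorem 6.1.* Label the row leaves by $x\in\{0,1\}^L$, with $x_L$ the most significant bit. Label the column leaves by $y\in\{0,1\}^L$, with $y_1$ the most significant bit. The pair in $\mathcal P_\ell$ containing the leaves $(x,y)$ is then identified by its *address*
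$$(y_1,\dots,y_\ell,\ x_{\ell+1},\dots,x_L).$$

*Construction.* Divide the first $2wJ$ positions into $J$ consecutive windows of length $2w$, each with a first and a second half. For a window $j$, call an assignment $z$ to the positions outside it *admissible* if $z$ is nonzero on both halves of every other window. The number of admissible assignments is at least
$$2^{L-2w}\big(1-2(J-1)2^{-w}\big)\ge2^{L-2w-1}.$$

For each admissible $(j,z)$, define two sets of $2^w$ leaves.

- $\mathcal X$ consists of the $x$ that agree with $z$ and vanish on the first half of window $j$.
- $\mathcal Y$ consists of the $y$ that agree with $z$ and vanish on the second half of window $j$.

Select $r$ rows from each leaf of $\mathcal X$ and $r$ columns from each leaf of $\mathcal Y$. Place an independent Haar orthogonal matrix of order $r2^w$ on these rows and columns. All other entries of $A$ are zero.

*No pair meets two of the rectangles $\mathcal X\times\mathcal Y$.* An address arising from $(j,z)$ agrees with $z$ outside window $j$. This separates rectangles with the same window.

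Now take rectangles with windows $i\ne j$. The cut after position $\ell$ splits at most one window, so by symmetry assume that it does not split window $i$. Addresses from the rectangle with window $i$ then vanish on one half of that window. Addresses from the other rectangle vanish on neither half.

The cases $\ell=0$ and $\ell=L$ show that the Haar blocks have disjoint rows and disjoint columns. Hence $\|A\|_2=1$, and
$$\|A\|_F^2\ge J\,2^{L-2w-1}\cdot r2^w\ge JN2^{-w-2}.$$

*Rank and coherence.* If $\ell$ is at most the midpoint of window $j$, the address determines the leaf $x\in\mathcal X$. Otherwise it determines the leaf $y\in\mathcal Y$. So each block $A(\tau,\nu)$ has at most $r$ nonzero rows or at most $r$ nonzero columns, and $A\in\mathrm{BF}(L,c,k)$.

Each Haar block meets at most $2^w$ column nodes of any given depth, and different Haar blocks have disjoint rows. Therefore the projectors onto the ranges of the blocks satisfy $\sum_\nu P_{\tau\nu}\preceq2^wI$.

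*Queries.* Fix the random choices of the algorithm. We claim that after $i$ queries the following holds for every Haar block $Q$. The answers determine a subspace $\mathcal K_Q$ of dimension at most $i$, together with the restriction of $Q$ to it. Conditionally on the answers, the remaining isometries $\mathcal K_Q^\perp\to(Q\mathcal K_Q)^\perp$ are independent and Haar distributed.

This follows by induction. A new query is a function of the earlier answers. It reveals the image or the preimage of at most one vector under each remaining isometry. A Haar isometry conditioned on this information is Haar on the orthogonal complements.

After at most $r2^{w-1}$ queries, each remaining isometry has conditional mean zero and squared Frobenius norm at least $r2^{w-1}=\frac12\|Q\|_F^2$. Any $B$ determined by the answers therefore has expected squared error at least $\frac12\|A\|_F^2$. ∎

**Remark 6.3.** If $k\ge2c$, the same query bounds hold up to constants for matrices with condition number at most 3. Let $\Pi$ have the block $I_c$ at the leaves $(x,y)$ with $x=y$, and zeros elsewhere. Each pair contains exactly one such block, so $\Pi$ is a permutation matrix in $\mathrm{BF}(L,c,c)$. Then $\Pi+\frac12A$ lies in $\mathrm{BF}(L,c,k)$, and querying it is equivalent to querying $A$.

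Two gaps remain. For $c=\Theta(k)$, Theorem 4.1(i) exceeds the second bound of Corollary 6.2 by a factor $O(L\log(L/\varepsilon))$. For incoherent matrices, Theorem 6.1 gives a lower bound linear in $\beta$, and we do not know whether the factor $2^{O(t)}$ in Theorem 5.1 can be replaced by $\operatorname{poly}(\beta,L)$.

## Appendix A. Oscillatory kernels are incoherent

**Proposition A.1.** Let $\Phi$ (real-valued) and $a$ (complex-valued) be analytic near $[0,1]^2$, with $\partial_x\partial_y\Phi\ne0$ on $[0,1]^2$. For $n=2^L$, let
$$A(x,y)=n^{-1/2}a(x,y)e^{2\pi in\Phi(x,y)},\qquad x,y\in\{0,1/n,\dots,1-1/n\},$$
regarded as a real matrix with leaf size $c=2$. There are constants $C$ and $\varrho>1$, depending only on $a$ and $\Phi$, such that for every integer $d\ge1$,
$$\omega_\beta(A)\le C\varrho^{-d}\sqrt n\qquad\text{with }k=2d\text{ and }\beta=Cd^2L .$$

The low-rank expansion used below is the standard one [3]. What we need in addition is the coherence bound.

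*Proof.* We work over $\mathbb C$. Passing to the real representation doubles ranks, multiplies Frobenius norms by $\sqrt2$, and preserves the coherence bound. The constant $C$ may change from line to line.

*The phase matrix.* Let $\Theta$ be the matrix $A$ with $a\equiv1$. We first show that $\|\Theta\|_2^2\le CL$.

Take $y\ne y'$, and put $\lambda=|y-y'|$ and $\theta_j=n(\Phi(j/n,y)-\Phi(j/n,y'))$. The increments $\theta_{j+1}-\theta_j$ have constant sign, magnitude between $\lambda/C$ and $C\lambda$, and total variation at most $C\lambda$.

If $\lambda$ is below a small constant, the numbers $v_j=(e^{2\pi i(\theta_{j+1}-\theta_j)}-1)^{-1}$ therefore have magnitude and total variation at most $C/\lambda$. Summation by parts gives
$$\Big|\sum_je^{2\pi i\theta_j}\Big|=\Big|\sum_jv_j\big(e^{2\pi i\theta_{j+1}}-e^{2\pi i\theta_j}\big)\Big|\le\frac C\lambda .$$
Split the columns of $\Theta$ into $O(1)$ groups of small diameter. Within each group, the Gram matrix has absolute row sums at most $CL$. This proves the claim.

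*Low rank.* Choose a Bernstein ellipse around $[0,1]$, with parameter $\varrho>1$, on which $a$ and $\Phi$ are analytic in $x$ and $a$ and $\partial_x\partial_y\Phi$ are bounded, uniformly in $y$. By convexity, it contains the ellipse $\mathcal E_\tau$ with the same parameter around the dyadic interval of any node $\tau$.

Fix a level and a row node $\tau$. Pick $x_0\in\tau$, and pick $y_\nu\in\nu$ for each column node. For $y\in\nu$, write
$$e^{2\pi in\Phi(x,y)}=u_\nu(x)\,g(y)\,e^{2\pi in\Psi(x,y)},$$
where $u_\nu(x)=e^{2\pi in\Phi(x,y_\nu)}$, $|g(y)|=1$, and
$$\Psi(x,y)=\Phi(x,y)-\Phi(x,y_\nu)-\Phi(x_0,y)+\Phi(x_0,y_\nu).$$
The lengths of the two dyadic intervals have product $1/n$, so $|n\Psi|\le C$ for $x\in\mathcal E_\tau$. Hence the Chebyshev coefficients in $x$ of $ae^{2\pi in\Psi}$ and of $e^{-2\pi in\Psi}$ are at most $C\varrho^{-j}$.

Let $P_{\tau\nu}$ project onto the vectors $u_\nu\,p$, where $p$ is a polynomial of degree less than $d$. Truncating the first series approximates each entry of $A$ to within $C\varrho^{-d}n^{-1/2}$. The total error at this level is therefore at most $C\varrho^{-d}\sqrt n$.

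*Coherence.* Write the second series as $\sum_jm_j(y)\varphi_j(x)$, where the $\varphi_j$ are the Chebyshev polynomials for the interval of $\tau$. For every $y\in\nu$,
$$u_\nu(x)=\sqrt n\,\Theta(x,y)\,\overline{g(y)}\sum_jm_j(y)\varphi_j(x).$$
Average this identity over $y\in\nu$ and pair it with $f\in\mathbb C^\tau$. The triangle and Cauchy–Schwarz inequalities, together with $|\tau||\nu|=n$, give
$$\Big(\sum_\nu|f^Tu_\nu|^2\Big)^{1/2}\le\sqrt{\frac n{|\nu|}}\sum_jC\varrho^{-j}\big\|(f\varphi_j)^T\Theta(\tau,:)\big\|_2\le C\sqrt{|\tau|L}\,\|f\|_2 .$$

Let $p_1,p_2,\dots$ be a real orthonormal basis, in $\ell^2(\tau)$, of the polynomials of degree less than $d$. Applying the last bound to each vector $\bar fp_j$,
$$\sum_\nu\|P_{\tau\nu}f\|_2^2\le CL\,|\tau|\,\max_{x\in\tau}\sum_jp_j(x)^2\ \|f\|_2^2 .$$

It remains to show that $\sum_jp_j(x)^2\le Cd^2/|\tau|$. The left side is the largest value of $p(x)^2$ over polynomials $p$ of degree less than $d$ with unit norm. It is at most 1, which settles the case $|\tau|\le16d^2$.

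Otherwise, consider the maximum of $|p|$ on the convex hull of $\tau$. By Markov's inequality for polynomials, $|p|$ is at least half this maximum on a subinterval of relative length $1/(4d^2)$. That subinterval contains at least $|\tau|/(8d^2)$ grid points, so $p(x)^2\le32d^2/|\tau|$. ∎
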